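\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\renewcommand{\div}{\operatorname{div}}
\def\ddk{\dot\Delta_k}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\fA{{\mathfrak A}}

\begin{document}
\title[Compressible MHD system]{A short proof of the time-decay estimates for the compressible magnetohydrodynamic system in the critical $L^{p}$ framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{76W05, 35Q35, 35B40}
\keywords{Compressible MHD system; Decay estimates; Critical Besov spaces; Volterra inequality}

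\begin{abstract}
We consider the compressible viscous magnetohydrodynamic (MHD) system near a constant state with positive density and nonzero magnetic field. Shi and Xu described the decay of its small global solutions in critical $L^p$ Besov spaces by a time-weighted inequality. We give a short proof of that inequality, in all dimensions $d\geq2$ and for the whole range of $p$. The dyadic pieces of the dissipation rate are shown to satisfy a \emph{linear} Volterra inequality, whose kernels are bounded in one convolution algebra. A Neumann series then gives at once the decay of low frequencies, the decay of high frequencies and the gain of regularity. No time weight enters the nonlinear estimates, and the $\varepsilon$-loss in the high-frequency rate disappears.
\end{abstract}

\maketitle

\section{Introduction}
A viscous, barotropic and electrically conducting fluid filling $\R^d$, $d\geq2$, is governed by the MHD system
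\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
\partial_t\varrho+\div(\varrho u)=0,\\
\partial_t(\varrho u)+\div(\varrho u\otimes u)+\nabla P(\varrho)\\
\hspace{18mm}=B\cdot\nabla B-\frac12\nabla|B|^2+\div\big(2\mu D(u)+\lambda\div u\,\mathrm{Id}\big),\\
\partial_tB+(\div u)B+u\cdot\nabla B-B\cdot\nabla u=\nu\Delta B,\qquad\div B=0.
\end{array}\right.
\end{equation}
The unknowns are the density $\varrho$, the velocity $u$ and the magnetic field $B$, and $D(u)$ is the symmetric part of $\nabla u$. The pressure $P$ and the viscosities $\mu,\lambda$ are smooth functions of $\varrho$ with $\mu>0$ and $\lambda+2\mu>0$, and $\nu$ is a positive constant. We prescribe data
\begin{equation}\label{data}
(\varrho,u,B)|_{t=0}=(\varrho_0,u_0,B_0)
\end{equation}
close to a constant state $(\varrho_\infty,0,B_\infty)$ with $\varrho_\infty>0$ and $B_\infty\neq0$, and write
$$a\triangleq\varrho-\varrho_\infty,\qquad H\triangleq B-B_\infty,\qquad V\triangleq(u,H),\qquad U\triangleq(a,u,H).$$

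The decay theory for \eqref{MHD} goes back to Umeda, Kawashima \& Shizuta \cite{UKS}, who showed that solutions of the linearized system decay like those of the heat equation. Kawashima \cite{K} obtained the same rates for small smooth solutions of the nonlinear problem.

At the level of regularity dictated by scaling, the first results concerned the compressible Navier--Stokes equations ($B\equiv0$). Global solutions were constructed by Danchin \cite{D1} in $L^2$ Besov spaces, and by Charve \& Danchin \cite{CD}, Chen, Miao \& Zhang \cite{CMZ} and Haspot \cite{Ha} in $L^p$ Besov spaces. Their decay was established by Danchin \& Xu \cite{DX} and refined in \cite{X,XX,BSXZ}. For \eqref{MHD}, global existence is due to Hao \cite{Hao} in the $L^2$ setting (with $B_\infty=0$) and to Shi \& Xu in the $L^p$ setting. We recall the latter result, which supplies the solutions studied here. The norms are defined in Section 2.

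\begin{thm}[\cite{SX0}]\label{Thm1}
Let $d\geq2$, $P'(\varrho_\infty)>0$, $\div B_0=0$ and
\begin{equation}\label{p}
2\leq p\leq\min\big(4,2d/(d-2)\big),\qquad p\neq4\ \text{ if }\ d=2.
\end{equation}
There are $c,C>0$ and a threshold $k_0\in\N$ between low and high frequencies with the following property. If $a_0\in\dot B^{\frac dp}_{p,1}$, $V_0\in\dot B^{\frac dp-1}_{p,1}$ and
$$\cE_{p,0}\triangleq\|U_0\|^\ell_{\dot B^{\frac d2-1}_{2,1}}+\|a_0\|^h_{\dot B^{\frac dp}_{p,1}}+\|V_0\|^h_{\dot B^{\frac dp-1}_{p,1}}\leq c,$$
then \eqref{MHD}--\eqref{data} has a unique global solution such that $(a,V)$ is continuous in time with values in $\dot B^{\frac dp}_{p,1}\times\dot B^{\frac dp-1}_{p,1}$ and
\begin{multline}\label{E}
\|U\|^\ell_{\widetilde L^\infty(\dot B^{\frac d2-1}_{2,1})}+\|a\|^h_{\widetilde L^\infty(\dot B^{\frac dp}_{p,1})}+\|V\|^h_{\widetilde L^\infty(\dot B^{\frac dp-1}_{p,1})}\\
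+\int_0^\infty\Big(\|U\|^\ell_{\dot B^{\frac d2+1}_{2,1}}+\|a\|^h_{\dot B^{\frac dp}_{p,1}}+\|V\|^h_{\dot B^{\frac dp+1}_{p,1}}\Big)dt\leq C\cE_{p,0}.
\end{multline}
\end{thm}

To discuss decay we adopt the normalization of \cite{SX}, namely $\varrho_\infty=P'(1)=\nu=2\mu_\infty+\lambda_\infty=1$ and $B_\infty=I$ with $|I|=1$, where $\mu_\infty\triangleq\mu(1)$ and $\lambda_\infty\triangleq\lambda(1)$. With $\cA\triangleq\mu_\infty\Delta+(\lambda_\infty+\mu_\infty)\nabla\div$, the perturbation solves
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_ta+\div u=f,\\
\partial_tu-\cA u+\nabla a+\nabla(I\cdot H)-I\cdot\nabla H=g,\\
\partial_tH-\Delta H+(\div u)I-I\cdot\nabla u=m,
\end{array}\right.
\end{equation}
where $N\triangleq(f,g,m)$ is given by
\begin{align*}
f&=-\div(au),\qquad m=-H\div u+H\cdot\nabla u-u\cdot\nabla H,\\
g&=-u\cdot\nabla u-\frac a{1+a}\big(\cA u-\nabla(I\cdot H)+I\cdot\nabla H\big)-\Big(\frac{P'(1+a)}{1+a}-1\Big)\nabla a\\
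&\quad+\frac1{1+a}\Big(\div\big(2\widetilde\mu(a)D(u)+\widetilde\lambda(a)\div u\,\mathrm{Id}\big)-\frac12\nabla|H|^2+H\cdot\nabla H\Big),
\end{align*}
with $\widetilde\mu(a)\triangleq\mu(1+a)-\mu(1)$ and $\widetilde\lambda(a)\triangleq\lambda(1+a)-\lambda(1)$. Our purpose is to give a short proof of the main theorem of Shi \& Xu \cite{SX}, in the following slightly stronger form.

\begin{thm}\label{Thm2}
Let $d\geq2$, let $p$ satisfy \eqref{p}, and put $s_0\triangleq\frac{2d}p-\frac d2$ and $\alpha\triangleq\frac dp+\frac12$. There is $c=c(d,p,\mu,\lambda,P,I)>0$ such that, if the data in Theorem \ref{Thm1} satisfy
\begin{equation}\label{small}
\cE_{p,0}\leq c\quad\text{and}\quad\cD_{p,0}\triangleq\|U_0\|^\ell_{\dot B^{-s_0}_{2,\infty}}\leq c,
\end{equation}
then for all $\varepsilon\in(0,1)$ and $t\geq0$,
\begin{equation}\label{main}
\cD_p(t)\leq C_\varepsilon\,\delta,\qquad\delta\triangleq\cD_{p,0}+\|(\nabla a_0,u_0,H_0)\|^h_{\dot B^{\frac dp-1}_{p,1}}.
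\end{equation}
Here, with $\langle\tau\rangle\triangleq\sqrt{1+\tau^2}$,
\begin{multline*}
\cD_p(t)\triangleq\sup_{s\in[\varepsilon-s_0,\frac d2+1]}\big\|\langle\tau\rangle^{\frac{s_0+s}2}(a,u,H)\big\|^\ell_{L^\infty_t(\dot B^s_{2,1})}\\
+\big\|\langle\tau\rangle^\alpha(\nabla a,u,H)\big\|^h_{\widetilde L^\infty_t(\dot B^{\frac dp-1}_{p,1})}
+\big\|(\tau+\tau^\alpha)\nabla(u,H)\big\|^h_{\widetilde L^\infty_t(\dot B^{\frac dp}_{p,1})}.
\end{multline*}
\end{thm}

\begin{rem}
In \cite[Theorem 1.2]{SX} the last two weights are $\langle\tau\rangle^{\alpha-\varepsilon}$ and $\tau$, so that statement is contained in Theorem \ref{Thm2}. As in \cite{SX}, the constant $c$ of Theorem \ref{Thm1} is decreased if necessary. For the Navier--Stokes equations, a weight growing faster than $\tau$ in the last term appears in \cite{X}, and a high-frequency rate without $\varepsilon$-loss was obtained by Danchin \cite{D2} for $d=1$, $p=2$.
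\end{rem}

Two methods are in use for results of this kind. In \cite{DX,SX,X}, the three parts of $\cD_p$ are estimated separately, each nonlinear term is given its own time weights, and a quadratic inequality for $\cD_p$ is closed by smallness. The proof in \cite{SX} distinguishes $p\leq d$ from $p>d$ and takes the non-magnetic terms from \cite{DX}. The second method originates in Guo \& Wang \cite{GW}. It was brought to critical spaces by Xin \& Xu \cite{XX} and applied to \eqref{MHD} by Bie, Wang \& Yao \cite{BWY}, who also unified the two ranges of $p$. There one propagates the negative Besov norm by several special product laws, proves a Lyapunov inequality for the critical norm by a second set of nonlinear estimates, and interpolates. This allows other negative indices and large $\cD_{p,0}$, which we do not consider. On the other hand, the conclusion of \cite{BWY} concerns the $\dot B^s_{p,1}$ norms with $s\leq\frac dp-1$ and does not include \eqref{main}.

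We work instead with the dissipation rate, that is, the integrand in \eqref{E}. Let $y_k(t)$ be the contribution to it of the $k$-th dyadic block, all low frequencies being counted as one block. The linear theory bounds $y_k$ by a convolution in time with a kernel that is integrable and $O((t+t^\alpha)^{-1})$, uniformly in $k$. Such functions form a convolution algebra $\fA$. Next, the interpolation inequality
\begin{equation}\label{key}
\|W\|_{L^p}\|\nabla W\|_{L^p}\lesssim\|W\|_{\dot B^{-s_0}_{2,\infty}}\|W\|_{\dot B^{\frac d2+1}_{2,1}},
\end{equation}
applied to the low frequencies $W$ of $U$, leads to a single fixed-time bound for all nonlinear terms at all frequencies, and this bound is \emph{linear} in $y=(y_k)$. We arrive at $y\leq y^0+\cK y$ with a small positive operator $\cK$. Iterating gives $y\in\ell^1(\fA)$, which is essentially \eqref{main}. The argument has no case distinction in $p$ in the nonlinear estimates, no product law in Chemin--Lerner spaces, no splitting of time integrals, no separate smoothing step and no continuity argument. It does not presuppose that $\cD_p(t)$ is finite.

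Apart from Theorem \ref{Thm1}, we quote only the textbook facts of Proposition \ref{Prop1}. Several ideas are nevertheless borrowed. The low-frequency energy functional is of the type introduced in \cite{UKS}, and the effective velocity is due to Hoff \cite{Ho} and Haspot \cite{Ha}. Its blockwise use for decay, and the choice of $L^{p/2}$ for the low frequencies of products, come from \cite{DX}. Bounding the negative norm by Gronwall's lemma follows \cite{XX}, and interpolation between that norm and $\dot B^{d/2+1}_{2,1}$ is used to recover intermediate rates in \cite{LS}, for example. The weights in Lemma \ref{Lem-prod} are frequency envelopes in the sense of Tao \cite{T}. Weighted convolution algebras are a classical tool for Volterra equations \cite{GLS}.

The proof also gives the usual consequences in Lebesgue spaces. Let $\Lambda\triangleq(-\Delta)^{1/2}$.

\begin{cor}\label{Cor1}
Let $p\leq r\leq\infty$, $l\in\R$ and $s\triangleq l+\frac dp-\frac dr>-\frac dp$. Under the assumptions of Theorem \ref{Thm2},
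\begin{align*}
\|\Lambda^l(\varrho-1)(t)\|_{L^r}&\lesssim\delta\langle t\rangle^{-\frac d{2p}-\frac s2}\quad\text{if }\ s\leq\tfrac dp,\\
\|\Lambda^l(u,B-I)(t)\|_{L^r}&\lesssim\delta\langle t\rangle^{-\frac d{2p}-\frac s2}\quad\text{if }\ s\leq\tfrac dp-1.
\end{align*}
\end{cor}

\begin{rem}
Since $s_0\leq\frac dp$, this contains Corollaries 1.1 and 1.2 of \cite{SX}. The rates agree with those of \cite{XX,BWY}.
\end{rem}

Section 2 fixes the notation and proves one product lemma. Theorem \ref{Thm2} and Corollary \ref{Cor1} are proved in Section 3.

\section{Preliminary}
We write $A\lesssim A'$ for $A\leq CA'$, where $C$ is independent of time, of the dyadic indices and of the solution. Put
$$\sigma\triangleq\frac dp,\qquad\gamma\triangleq\min(1,2\sigma-1).$$
Condition \eqref{p} gives $2\leq p\leq4$ and $p<2d$. Hence $\gamma>0$ and $\alpha>1$. Note also that
\begin{equation}\label{indices}
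2\alpha=2\sigma+1=s_0+\tfrac d2+1.
\end{equation}

Let $\chi$ be a smooth radial cut-off, equal to $1$ for $|\xi|\leq\frac34$ and supported in $|\xi|\leq\frac43$. Set $\dot S_k\triangleq\chi(2^{-k}D)$ and $\ddk\triangleq\dot S_{k+1}-\dot S_k$. For tempered distributions $F$ with $\|\dot S_kF\|_{L^\infty}\to0$ as $k\to-\infty$, the Besov and Chemin--Lerner norms are
$$\|F\|_{\dot B^s_{q,r}}\triangleq\big\|\big(2^{ks}\|\ddk F\|_{L^q}\big)_k\big\|_{\ell^r(\Z)},\qquad
\|F\|_{\widetilde L^\infty_t(\dot B^s_{q,1})}\triangleq\sum_{k\in\Z}2^{ks}\|\ddk F\|_{L^\infty(0,t;L^q)}.$$
The index $t$ is dropped when $t=\infty$. The superscripts $\ell$ and $h$ restrict $k$ to $k\leq k_0$ and $k\geq k_0-1$, respectively. The next facts are in \cite[Lemmas 2.1, 2.2, 2.4 and Theorems 2.47, 2.52, 2.61]{BCD}.

\begin{prop}\label{Prop1}
\begin{itemize}
\item[(i)] (Bernstein) If $\widehat F$ is supported in $\{|\xi|\lesssim2^k\}$ and $1\leq q\leq r\leq\infty$, then $\|\nabla^nF\|_{L^r}\lesssim2^{k(n+\frac dq-\frac dr)}\|F\|_{L^q}$. If $M$ is smooth away from $0$ and homogeneous of degree $l$, then $\|M(D)\ddk F\|_{L^q}\lesssim2^{kl}\|\ddk F\|_{L^q}$.
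\item[(ii)] $\|e^{t\Delta}\ddk F\|_{L^p}\lesssim e^{-c4^kt}\|\ddk F\|_{L^p}$ for some $c>0$.
\item[(iii)] $\|FG\|_{\dot B^s_{p,1}}\lesssim\|F\|_{\dot B^\sigma_{p,1}}\|G\|_{\dot B^s_{p,1}}$ for $-\sigma<s\leq\sigma$.
\item[(iv)] If $K$ is smooth near $0$ and $a$ is small in $\dot B^\sigma_{p,1}$, then $\|K(a)-K(0)\|_{\dot B^\sigma_{p,1}}\lesssim\|a\|_{\dot B^\sigma_{p,1}}$.
\end{itemize}
\end{prop}

By (i), the bound (ii) also holds for $e^{t\cA}=e^{\mu_\infty t\Delta}\cP+e^{t\Delta}(\mathrm{Id}-\cP)$, where $\cP$ is the Leray projector.

Let $J>k_0$ be an integer. It will be fixed in Section \ref{high} in terms of the linear part of \eqref{sys}, and constants outside that subsection may depend on it. We merge the low frequencies into one block:
$$F=\sum_{j\geq J}F_j,\qquad F_J\triangleq\dot S_{J+1}F,\qquad F_j\triangleq\dot\Delta_jF\quad(j>J).$$
For $k\geq J$, define
$$\|F\|_\sigma\triangleq\sum_{i\geq J}2^{i\sigma}\|F_i\|_{L^p},\qquad
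\|G\|_{(k)}\triangleq\sum_{j\geq J}2^{-\gamma|k-j|}\,2^{j(\sigma-1)}\|G_j\|_{L^p}.$$
The norm $\|F\|_\sigma$ is equivalent to $\|F\|_{L^p}+\|F\|_{\dot B^\sigma_{p,1}}$ and controls $\|F\|_{L^\infty}$. So (iii) and (iv) give, for $K$ and $a$ as in (iv),
\begin{equation}\label{K}
\|K(a)F\|_\sigma\lesssim\|F\|_\sigma.
\end{equation}

\begin{lem}\label{Lem-prod}
For all $k>J$,
\begin{align}
\|\dot S_{J+2}(FG)\|_{L^{p/2}}&\lesssim\|F\|_\sigma\|G\|_{(J)},\label{P1}\\
2^{k(\sigma-1)}\|\ddk(FG)\|_{L^p}&\lesssim\|F\|_\sigma\|G\|_{(k)},\label{P2}\\
2^{k\sigma}\|[F,\ddk]G\|_{L^p}&\lesssim\|\nabla F\|_\sigma\|G\|_{(k)}.\label{P3}
\end{align}
\end{lem}

\begin{proof}
We bound the contribution of each $G_j$, with the convention $k=J$ in \eqref{P1}.

If $|j-k|\leq4$, H\"older's inequality suffices for \eqref{P1} and \eqref{P2}. For \eqref{P3}, writing $\ddk$ as a convolution and using the mean value theorem gives $\|[F,\ddk]G_j\|_{L^p}\lesssim2^{-k}\|\nabla F\|_{L^\infty}\|G_j\|_{L^p}$.

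If $|j-k|\geq5$, the Fourier supports show that only the blocks $F_i$ with $|i-\max(j,k)|\leq2$ contribute to \eqref{P1} and \eqref{P2}. For $j\leq k-5$ we use
$$2^{k(\sigma-1)}\|F_i\|_{L^p}\|G_j\|_{L^\infty}\lesssim\|F\|_\sigma\,2^{-(k-j)}\,2^{j(\sigma-1)}\|G_j\|_{L^p}.$$
For $j\geq k+5$ we use
$$2^{k(2\sigma-1)}\|F_iG_j\|_{L^{p/2}}\lesssim\|F\|_\sigma\,2^{-(2\sigma-1)(j-k)}\,2^{j(\sigma-1)}\|G_j\|_{L^p},$$
together with $\|\ddk\|_{L^{p/2}\to L^p}\lesssim2^{k\sigma}$. This proves \eqref{P1} and \eqref{P2}. In both cases $[F,\ddk]G_j=-\ddk(FG_j)$, and the blocks $F_i$ involved satisfy $2^k\|F_i\|_{L^p}\lesssim\|\nabla F_i\|_{L^p}$. So the same two bounds prove \eqref{P3}.
\end{proof}

Finally, let $(\phi*\psi)(t)\triangleq\int_0^t\phi(t-\tau)\psi(\tau)\,d\tau$, and let $\fA$ be the Banach space of functions on $\R_+$ with norm
$$\|\phi\|_\fA\triangleq\|\phi\|_{L^1}+\|\omega\phi\|_{L^\infty},\qquad\omega(t)\triangleq t+t^\alpha.$$
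Since $\omega(t)\leq2^\alpha(\omega(t-\tau)+\omega(\tau))$, we have
\begin{equation}\label{alg}
\|\phi*\psi\|_X\leq2^\alpha\|\phi\|_\fA\|\psi\|_X\qquad\text{for }X=L^1(\R_+)\text{ and for }X=\fA.
\end{equation}

\section{The proof of time-decay estimates}
Let $U$ be the solution given by Theorem \ref{Thm1}. As $-s_0<\frac d2-1$, we have $\cE_{p,0}\lesssim\delta$, and $\delta$ is small by \eqref{small}.

Put $p_k\triangleq2$ for $k\leq k_0$ and $p_k\triangleq p$ for $k_0<k\leq J$. We measure the low frequencies by
$$x_k(t)\triangleq2^{-ks_0}\|\ddk U(t)\|_{L^{p_k}}\quad(k\leq J),\qquad z_J\triangleq\sup_{k\leq J}x_k,\qquad y_J\triangleq\sum_{k\leq J}4^{k\alpha}x_k,$$
and the blocks $k>J$ by
$$z_k\triangleq2^{k\sigma}\|a_k\|_{L^p}+2^{k(\sigma-1)}\|V_k\|_{L^p},\qquad
y_k\triangleq2^{k\sigma}\|a_k\|_{L^p}+2^{k(\sigma+1)}\|V_k\|_{L^p}.$$
Thus $z_k$ is the size of a block and $y_k$ its dissipation rate. Clearly $y_J\lesssim z_J$, while $z_k\leq y_k$ for $k>J$. Let $Z\triangleq\sum_{k\geq J}z_k$ and $Y\triangleq\sum_{k\geq J}y_k$. By \eqref{E} and \eqref{indices},
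\begin{equation}\label{known}
Z(0)+\sum_{k>J}\sup_{t\geq0}z_k(t)+\int_0^\infty Y\,dt\lesssim\delta.
\end{equation}
The nonlinear terms will enter through $n_J\triangleq\|\dot S_{J+2}N\|_{L^{p/2}}$ and, for $k>J$,
\begin{multline*}
n_k\triangleq2^{k(\sigma-1)}\|N_k\|_{L^p}\\
+2^{k\sigma}\big(\|\ddk(a\div u)\|_{L^p}+\|[u\cdot\nabla,\ddk]a\|_{L^p}+\|\div u\|_{L^\infty}\|a_k\|_{L^p}\big).
\end{multline*}

\subsection{First step: Bounds for the low frequencies}
Write \eqref{sys} as $\partial_tU+L(D)U=N$.

\begin{lem}\label{Lem-low}
There is $c>0$ such that $\|e^{-tL(D)}\ddk W\|_{L^{p_k}}\lesssim e^{-c4^kt}\|\ddk W\|_{L^{p_k}}$ for all $W$, all $k\leq J$ and all $t\geq0$.
\end{lem}

\begin{proof}
Let $|\xi|\leq2^{J+2}$ and, in this proof only, let $\widehat U=(\widehat a,\widehat V)$ solve $\partial_t\widehat U+L(\xi)\widehat U=0$. The first-order part of $L(\xi)$ is $\mathrm i$ times a real symmetric matrix, because the magnetic couplings $\xi I^T-(I\cdot\xi)\mathrm{Id}$ and $I\xi^T-(I\cdot\xi)\mathrm{Id}$ are transposes of each other. Hence
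$$\frac d{dt}|\widehat U|^2\leq-2\min(1,\mu_\infty)|\xi|^2|\widehat V|^2.$$
Moreover $\partial_t\widehat a=-\mathrm i\xi\cdot\widehat u$ and $\partial_t\widehat u=-\mathrm i\xi\widehat a+O(|\xi||\widehat V|)$, so that
$$\frac d{dt}\mathrm{Re}\big(\mathrm i\xi\widehat a\cdot\overline{\widehat u}\big)\leq-\frac12|\xi|^2|\widehat a|^2+C|\xi|^2|\widehat V|^2.$$
For small $\eta>0$, the quantity $|\widehat U|^2+\eta\,\mathrm{Re}(\mathrm i\xi\widehat a\cdot\overline{\widehat u})$ is therefore comparable to $|\widehat U|^2$, and its derivative is at most $-\frac\eta2|\xi|^2|\widehat U|^2$. Thus $|e^{-tL(\xi)}|\lesssim e^{-c|\xi|^2t}$, and Plancherel's theorem settles the case $k\leq k_0$.

The formula $\partial_\xi e^{-tL}=-\int_0^te^{-(t-\tau)L}(\partial_\xi L)e^{-\tau L}d\tau$ gives inductively $|\nabla_\xi^ne^{-tL(\xi)}|\lesssim\langle t\rangle^ne^{-c|\xi|^2t}$. So after a smooth cut-off to a fixed annulus, $e^{-tL(\xi)}$ has an inverse Fourier transform whose $L^1$ norm decays exponentially. This covers the finitely many $k\in(k_0,J]$.
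\end{proof}

Since $p/2\leq2$, Bernstein's inequality gives $\|\ddk N\|_{L^{p_k}}\lesssim2^{ks_0}n_J$ for $k\leq J$. By Duhamel's formula,
$$x_k(t)\leq Ce^{-c4^kt}z_J(0)+C\int_0^te^{-c4^k(t-\tau)}n_J(\tau)\,d\tau.$$
Taking the supremum over $k\leq J$, or summing with the weights $4^{k\alpha}$, we get
\begin{align}
z_J(t)&\lesssim z_J(0)+\int_0^tn_J\,d\tau,\label{zJ}\\
y_J&\leq z_J(0)\kappa_J+\kappa_J*n_J,\qquad\kappa_J(t)\triangleq C\sum_{k\leq J}4^{k\alpha}e^{-c4^kt}.\label{yJ}
\end{align}
Here $\kappa_J(t)\lesssim\langle t\rangle^{-\alpha}$. As $\alpha>1$, it follows that $\kappa_J\in\fA$.

We also record an interpolation inequality. For $0<\theta\leq2\alpha$, splitting the sum where $4^{k\alpha}\approx y_J/z_J$ gives
\begin{equation}\label{interp}
\sum_{k\leq J}2^{k\theta}x_k\lesssim\theta^{-1}z_J^{1-\frac\theta{2\alpha}}\,y_J^{\frac\theta{2\alpha}}.
\end{equation}
By Bernstein's inequality again,
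\begin{equation}\label{bern}
\|\ddk U\|_{L^p}\lesssim2^{k\sigma}x_k\qquad(k\leq J).
\end{equation}
Now use \eqref{interp} with $\theta=\sigma$ and $\theta=\sigma+1$. These exponents add up to $2\alpha$, so
\begin{equation}\label{lowlow}
\|U_J\|_{L^p}\lesssim z_J,\qquad\|U_J\|_{L^p}\|\nabla U_J\|_{L^p}\lesssim z_Jy_J.
\end{equation}
The second bound is the form of \eqref{key} that we need.

\subsection{Second step: Bounds for the high frequencies}\label{high}
Let $k>J$. The constants in this subsection do not depend on $J$. The effective velocity $w_k\triangleq u_k+\nabla(-\Delta)^{-1}a_k$ satisfies $\cA w_k=\cA u_k-\nabla a_k$ and $\div w_k=\div u_k-a_k$. Hence \eqref{sys} gives
$$\left\{
\begin{array}{l}
\partial_tw_k-\cA w_k=g_k+\nabla(-\Delta)^{-1}(f_k-\div u_k)-\nabla(I\cdot H_k)+I\cdot\nabla H_k,\\[.5ex]
\partial_tH_k-\Delta H_k=m_k-(\div u_k)I+I\cdot\nabla u_k,\\[.5ex]
\partial_ta_k+u\cdot\nabla a_k+a_k=-\div w_k-\ddk(a\div u)+[u\cdot\nabla,\ddk]a.
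\end{array}\right.$$
The first two right-hand sides are bounded in $L^p$ by $C(\|N_k\|_{L^p}+2^k\|V_k\|_{L^p})$. Set $b_k\triangleq2^{k(\sigma+1)}\|(w_k,H_k)\|_{L^p}$ and $h_k(t)\triangleq4^ke^{-c4^kt}$. Since $b_k(0)\lesssim4^kz_k(0)$, Proposition \ref{Prop1}(ii) yields
$$b_k\lesssim z_k(0)h_k+h_k*(n_k+2^{-k}y_k).$$
Multiply the third equation by $|a_k|^{p-2}a_k$ and integrate, using integration by parts in the convection term. With $E(t)\triangleq e^{-t}$, we obtain
$$2^{k\sigma}\|a_k\|_{L^p}\lesssim z_k(0)E+E*(b_k+n_k).$$
As $y_k\lesssim2^{k\sigma}\|a_k\|_{L^p}+b_k$, these two inequalities combine into
\begin{equation}\label{yk}
y_k\leq z_k(0)\kappa_k+\kappa_k*(n_k+2^{-k}y_k),\qquad\kappa_k\triangleq C(E+h_k+E*h_k).
\end{equation}
The functions $h_k$, $k\geq0$, are bounded in $\fA$. Indeed $\|h_k\|_{L^1}=1/c$, and $\omega(t)h_k(t)\leq\omega(4^kt)e^{-c4^kt}$ because $\alpha>1$. By \eqref{alg}, $\|\kappa_k\|_\fA\leq C_*$ with $C_*$ independent of $k$ and $J$. We now fix $J>k_0$ such that
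\begin{equation}\label{J}
2^\alpha C_*2^{-J}\leq\tfrac14.
\end{equation}

\subsection{Third step: Bounds for the nonlinear terms}
The following estimate holds at each fixed time at which $Y$ and $Z$ are finite.

\begin{lem}\label{Lem-non}
For all $k\geq J$,
\begin{equation}\label{non}
n_k\lesssim\sum_{j\geq J}2^{-\gamma|k-j|}\,(Zy_j+Yz_j).
\end{equation}
\end{lem}

\begin{proof}
A smooth function of $a$ that vanishes at $0$ can be written $aK(a)$ with $K$ smooth. Therefore each component of $N$ and of $\nabla(a\div u)$ is a finite sum of terms $K(a)FG$, where $K$ is smooth and $F,G$ are components of one of the three pairs
\begin{equation}\label{pairs}
(F,G)=(U,\nabla U),\qquad(a,\nabla^2u),\qquad(\nabla u,\nabla a).
\end{equation}
We apply \eqref{K}, \eqref{P1} and \eqref{P2} to these terms. The last two terms of $n_k$, $k>J$, are bounded by $C\|\nabla u\|_\sigma\|\nabla a\|_{(k)}$, the commutator by \eqref{P3} and the other one directly. Hence
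\begin{equation}\label{nFG}
n_k\lesssim\sum_{(F,G)\text{ in }\eqref{pairs}}\|F\|_\sigma\|G\|_{(k)}\qquad(k\geq J).
\end{equation}
It remains to check that for each pair and all $i,j\geq J$,
$$\big(2^{i\sigma}\|F_i\|_{L^p}\big)\big(2^{j(\sigma-1)}\|G_j\|_{L^p}\big)\lesssim z_iy_j+y_iz_j.$$
If $i,j>J$, the left-hand side is at most a constant times $\sqrt{z_iy_i}\sqrt{z_jy_j}$, $z_iy_j$ and $y_iz_j$ for the three pairs, respectively. If exactly one index equals $J$, its factor is $\lesssim\|U_J\|_{L^p}\lesssim z_J$, and the other factor is $\lesssim y_{\max(i,j)}$. If $i=j=J$, the left-hand side is $\lesssim\|U_J\|_{L^p}\|\nabla U_J\|_{L^p}\lesssim z_Jy_J$ by \eqref{lowlow}.
\end{proof}

The coefficients of $y$ in \eqref{non} stay small for all time.

\begin{lem}\label{Lem-Z}
The numbers $\bar z_j\triangleq\sup_{t\geq0}z_j(t)$ satisfy $\sum_{j\geq J}\bar z_j\lesssim\delta$.
\end{lem}

\begin{proof}
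By \eqref{known}, only $\bar z_J$ has to be estimated. Lemma \ref{Lem-non} gives $n_J\lesssim ZY\lesssim(z_J+\delta)Y$. Since $\int_0^\infty Y\,dt\lesssim\delta$, the claim follows from \eqref{zJ} and Gronwall's lemma, provided that $z_J$ is bounded on every finite interval $[0,T]$. Let us verify this qualitative fact.

By \eqref{E} and interpolation, the pairs \eqref{pairs} satisfy $F\in L^q(0,T;\dot B^\sigma_{p,1})$ and $G\in L^{q'}(0,T;\dot B^{\sigma-1}_{p,1})$ with $q=2,\infty,1$, respectively, where $q'$ is the conjugate exponent. It suffices to show that $U_J\in L^\infty(0,T;L^p)$. Indeed, we then have $\|F\|_\sigma\in L^q(0,T)$ and $\|G\|_{(J)}\in L^{q'}(0,T)$, so $n_J\in L^1(0,T)$ by \eqref{nFG}, and \eqref{zJ} bounds $z_J$.

We know that $U\in L^\infty(0,T;\dot B^{\sigma-1}_{p,1})$, which is enough if $\sigma\leq1$. Otherwise we lower the index step by step. Suppose that $U\in L^\infty(0,T;\dot B^s_{p,1})$ with $0<s\leq\sigma-1$, and let $s'\triangleq\max(s-1,0)$. Each $G$ carries at least one derivative, so $G\in L^{q'}(0,T;\dot B^{s'}_{p,1})$. For the same reason $L(D)U\in L^1(0,T;\dot B^{s'}_{p,1})$. Proposition \ref{Prop1}(iii)--(iv) now gives $\partial_tU\in L^1(0,T;\dot B^{s'}_{p,1})$. Since $U_0\in\dot B^{s'}_{p,1}$ by \eqref{known} and \eqref{bern}, we get $U\in L^\infty(0,T;\dot B^{s'}_{p,1})$. Finitely many steps lead to $\dot B^0_{p,1}\hookrightarrow L^p$.
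\end{proof}

\subsection{Last step: Decay and gain of regularity}
Insert Lemmas \ref{Lem-non} and \ref{Lem-Z} into \eqref{yJ} and \eqref{yk}. The sequence $y=(y_k)_{k\geq J}$ then satisfies, componentwise and almost everywhere,
\begin{equation}\label{volterra}
y\leq y^0+\cK y,\qquad y^0_k\triangleq z_k(0)\kappa_k,
\end{equation}
where $\cK$ is the order-preserving linear operator
$$(\cK\phi)_k\triangleq\kappa_k*\Big(\mathbf 1_{k>J}\,2^{-k}\phi_k+C\sum_{j\geq J}2^{-\gamma|k-j|}\Big(\delta\phi_j+\bar z_j\sum_{i\geq J}\phi_i\Big)\Big).$$
Let $X$ be $L^1(\R_+)$ or $\fA$, and let $\|\phi\|_{\ell^1(X)}\triangleq\sum_{k\geq J}\|\phi_k\|_X$. By \eqref{alg}, \eqref{J} and Lemma \ref{Lem-Z},
$$\|\cK\phi\|_{\ell^1(X)}\leq\big(\tfrac14+C'\delta\big)\|\phi\|_{\ell^1(X)}\leq\tfrac12\|\phi\|_{\ell^1(X)},$$
provided that $c$ in \eqref{small} is small enough. Iterating \eqref{volterra} gives
$$y\leq y^0+\cK y^0+\dots+\cK^{M-1}y^0+\cK^My\qquad(M\geq1).$$
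By \eqref{known} we have $y\in\ell^1(L^1)$, so $\cK^My\to0$ in that space. By \eqref{known} again, $\|y^0\|_{\ell^1(\fA)}\lesssim\delta$, so the series $\sum_{M\geq0}\cK^My^0$ converges in $\ell^1(\fA)$. Its sum dominates $y\geq0$ almost everywhere, and we conclude that
\begin{equation}\label{final}
\sum_{k\geq J}\,\sup_{t>0}\,(t+t^\alpha)\,y_k(t)\leq2\|y^0\|_{\ell^1(\fA)}\lesssim\delta.
\end{equation}
Here essential suprema are suprema, because the time continuity of $U$ makes each $y_k$ lower semicontinuous.

It remains to read off \eqref{main}. Since $y_J\lesssim z_J\lesssim\delta$, inequality \eqref{final} gives $y_J(t)\lesssim\delta\langle t\rangle^{-\alpha}$. Then \eqref{interp} yields
\begin{equation}\label{lowdecay}
\sum_{k\leq J}2^{k\theta}x_k(t)\lesssim\theta^{-1}\delta\langle t\rangle^{-\frac\theta2}\qquad(0<\theta\leq2\alpha).
\end{equation}
With $\theta=s+s_0\in[\varepsilon,2\alpha]$, this bounds the first term of $\cD_p$. For $k>J$ we have $z_k\leq y_k$, and $\langle t\rangle^\alpha\lesssim1+t^\alpha$. So \eqref{known} and \eqref{final} give
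\begin{equation}\label{highdecay}
\sum_{k>J}\Big(\sup_{t\geq0}\,\langle t\rangle^\alpha z_k(t)+\sup_{t\geq0}\,(t+t^\alpha)y_k(t)\Big)\lesssim\delta.
\end{equation}
This bounds the part $k>J$ of the other two terms of $\cD_p$. The finitely many blocks $k_0-1\leq k\leq J$ satisfy $\|\ddk U(t)\|_{L^p}\lesssim y_J(t)\lesssim\delta\langle t\rangle^{-\alpha}$, so they contribute at most $C\delta$ as well. Theorem \ref{Thm2} is proved.\qed

\subsection{The proof of Corollary \ref{Cor1}}
By Proposition \ref{Prop1}(i), $\|\Lambda^lW\|_{L^r}\lesssim\sum_{k\in\Z}2^{ks}\|\ddk W\|_{L^p}$. Take $W=a$ with $s\leq\sigma$, or $W=V$ with $s\leq\sigma-1$, and note that $0<s+\sigma<2\alpha$. By \eqref{bern} and \eqref{lowdecay}, the sum over $k\leq J$ is $\lesssim\delta\langle t\rangle^{-\frac{s+\sigma}2}$. The sum over $k>J$ is at most $\sum_{k>J}z_k(t)$, which is $\lesssim\delta\langle t\rangle^{-\alpha}$ by \eqref{highdecay}.\qed

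\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BWY} Q. Bie, Q. Wang and Z.-A. Yao, Optimal decay for the compressible MHD equations in the critical regularity framework, arXiv:1906.09119.

\bibitem{BSXZ} L. Brandolese, L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization for the compressible Navier--Stokes equations, \emph{Adv. Math.} 456 (2024).

\bibitem{CD} F. Charve and R. Danchin, A global existence result for the compressible Navier--Stokes equations in the critical $L^p$ framework, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 233--271.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, Global well-posedness for compressible Navier--Stokes equations with highly oscillating initial velocity, \emph{Comm. Pure Appl. Math.} 63 (2010), 1173--1224.

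\bibitem{D1} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.

\bibitem{D2} R. Danchin, The one-dimensional compressible Navier--Stokes equations in critical regularity spaces, arXiv:2603.15211.

\bibitem{DX} R. Danchin and J. Xu, Optimal time-decay estimates for the compressible Navier--Stokes equations in the critical $L^p$ framework, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 53--90.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{GW} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces, \emph{Comm. Partial Differential Equations} 37 (2012), 2165--2208.

\bibitem{Hao} C. Hao, Well-posedness to the compressible viscous magnetohydrodynamic system, \emph{Nonlinear Anal. Real World Appl.} 12 (2011), 2962--2972.

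\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 427--460.

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{K} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Doctoral thesis, Kyoto University, 1984.

\bibitem{LS} H.-L. Li and L.-Y. Shou, Global existence and vanishing viscosity limit of the compressible Navier--Stokes--Vlasov--Fokker--Planck system in critical spaces, arXiv:2609.17362.

\bibitem{SX} W. Shi and J. Xu, Large time behavior of strong solutions to the compressible magnetohydrodynamic system in the critical $L^p$ framework, arXiv:1710.00154.

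\bibitem{SX0} W. Shi and J. Xu, Global well-posedness for the compressible magnetohydrodynamic system in the critical $L^p$ framework, \emph{Math. Methods Appl. Sci.} 42 (2019).

\bibitem{T} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \emph{Int. Math. Res. Not.} (2001), 299--328.

\bibitem{UKS} T. Umeda, S. Kawashima and Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, \emph{Japan J. Appl. Math.} 1 (1984), 435--457.

\bibitem{XX} Z. Xin and J. Xu, Optimal decay for the compressible Navier--Stokes equations without additional smallness assumptions, \emph{J. Differential Equations} 274 (2021), 543--575.

\bibitem{X} J. Xu, A low-frequency assumption for optimal time-decay estimates to the compressible Navier--Stokes equations, \emph{Comm. Math. Phys.} 371 (2019), 525--560.

\end{thebibliography}
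\end{document}
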